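\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Hypoelliptic gradient estimates on Lie groups]
{A short proof of the hypoelliptic gradient estimates on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_t$ be the heat semigroup of a sum of squares of left invariant vector
fields satisfying H\"ormander's condition on a Lie group. Melcher proved that
$|\nabla P_tf|^p\le K_p(t)P_t|\nabla f|^p$ for $1<p<\infty$, with $K_p(t)$
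bounded in $t$ when the group is nilpotent.

This paper gives a short proof of that theorem. The heat kernel is written as
an $n$-fold convolution, and each derivative is shared among the $n$ factors in
proportion to their densities. Integration by parts then divides only by the
sum of these densities, which is controlled by their geometric mean. The proof
uses no Malliavin calculus, no Harnack inequality, and no lower bound on the
heat kernel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

\subsection{Background}

Let $G$ be a Lie group with identity $e$, and let $X_1,\ldots,X_k$ generate its
Lie algebra $\mathfrak g$. Write $\tilde X$ for the left invariant vector field
determined by $X\in\mathfrak g$, and set
\[
\nabla=(\tilde X_1,\ldots,\tilde X_k),\qquad
L=\sum_{i=1}^k\tilde X_i^2,\qquad P_t=e^{tL/2}.
\]
The subject of this paper is the inequality
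\begin{equation}
\label{e:Ip}
|\nabla P_tf|^p\le K_p(t)\,P_t|\nabla f|^p. \tag{$I_p$}
\end{equation}
For the Laplacian of a complete Riemannian manifold, such an estimate follows
from a lower bound on the Ricci curvature \cite{BE}. That argument is
unavailable for degenerate operators.

Driver and Melcher \cite{DM} proved \eqref{e:Ip} for $p>1$ on the Heisenberg
group, and Melcher \cite{Melcher} extended it to all Lie groups. Both papers
integrate by parts on Wiener space. This requires the Malliavin smoothness of
the diffusion, the continuity of the divergence operator, and, above all,
negative moments of every order for the determinant of the Malliavin covariance
matrix; compare Kusuoka and Stroock \cite{KS}. On the Heisenberg group, Bakry,
Baudoin, Bonnefont, and Chafa\"\i\ \cite[Section 4]{BBBC} proved the case $p=2$
by integrating by parts on the group itself, using sharp estimates on the heat
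kernel and its logarithmic gradient.

The endpoint $p=1$ is harder. It was obtained by Li \cite{Li} on the Heisenberg
group and by Eldredge \cite{Eldredge}, among others, on groups of H-type.
Recently Baudoin and Yang \cite{BY} established it for sub-Laplacians on
connected Lie groups, uniformly in time when the volume growth is polynomial.
Their conclusion is stronger than the one treated here. Its proof passes
through a Li--Yau inequality, two-sided Gaussian bounds, and a weighted
Poincar\'e inequality.

The obstacle to a direct proof for $p>1$ is that integration by parts against a
density $u$ produces a division by $u$. Smoothness and decay do not control the
result: for $u(x)=x^2e^{-x^2}$ on the line, $\int|u'/u|^3u\,dx=\infty$.
Convolution is known to remove this obstacle on the line. Bobkov, Chistyakov,
and G\"otze \cite{BCG} showed that a convolution of three densities of bounded
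variation has finite Fisher information, and Bobkov \cite{Bobkov} showed that
more factors give higher moments of the logarithmic derivative. These results
are not used below, but they suggest the present approach, since a heat kernel
has as many convolution factors as one likes.

\subsection{Statement of results}

\begin{defn}
Let $b^1,\ldots,b^k$ be independent standard Brownian motions, and let $\xi$
solve the Stratonovich equation
\begin{equation}
\label{e:SDE}
d\xi_t=\sum_{i=1}^k\tilde X_i(\xi_t)\circ db^i_t,\qquad \xi_0=e.
\end{equation}
The \emph{heat semigroup} is given by $P_tf(g)=\mathbb E[f(g\xi_t)]$. The
\emph{heat kernel} $p_t$ is the density of $\xi_t$ with respect to a right Haar
measure $dg$.
\end{defn}

As is standard, this agrees with $e^{tL/2}$ defined on $L^2(G,dg)$ through the
Friedrichs extension.

\begin{notation}
Let $\mathcal B(G)$ be the space of smooth functions which are bounded together
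with their left invariant derivatives of every order. It contains
$C_c^\infty(G)$. Let $K_p(t)\in[0,\infty]$ be the least constant for which
\eqref{e:Ip} holds on $G$ for all $f\in\mathcal B(G)$.
\end{notation}

The following is \cite[Theorem 1.8]{Melcher}, stated there for
$f\in C_c^\infty(G)$.

\begin{thm}
\label{t:main}
Let $1<p<\infty$. On any Lie group, $K_p(t)$ is finite for every $t>0$. If $G$
is nilpotent, then $\sup_{t>0}K_p(t)\le K_p$, where $K_p<\infty$ depends only
on $p$, $k$, and the step of $G$.
\end{thm}

The idea is to write $\xi_t=g_1\cdots g_n$, with independent factors of density
$p_{t/n}$. A derivative of $f(g_1\cdots g_n)$ may be placed on any one factor.
Give the $j$th factor the share $u_j/S$, where
\[
u_j=p_{t/n}(g_j),\qquad S=u_1+\cdots+u_n.
\]
The numerator $u_j$ cancels the division by $u_j$ that comes from integrating by
parts in $g_j$, and the only denominator left is $S$. Thus $S$ takes the place
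of the Malliavin determinant, and the required negative moments come from the
inequality $S\ge(u_1\cdots u_n)^{1/n}$.

Section \ref{s:calculus} carries this out. Its only deep input is H\"ormander's
theorem in its local, qualitative form, which is already needed to know that
$p_t$ is a smooth function. Section \ref{s:ineq} deduces Theorem \ref{t:main}
and, from it, the Poincar\'e inequality of \cite[Theorem 1.9]{Melcher}.

\begin{cor}
\label{c:poincare}
If $G$ is nilpotent, then for $f\in C_c^\infty(G)$ and $t>0$,
\[
P_tf^2(e)-(P_tf)^2(e)\le K_2\,t\,P_t|\nabla f|^2(e).
\]
\end{cor}

The outline of Section \ref{s:ineq} is due to \cite{DM,Melcher}: expand a right
invariant derivative in words in the $\tilde X_i$, remove all but one letter of
each word, and apply H\"older's inequality. The use of a free nilpotent group is
also taken from \cite{Melcher}, where it is credited to Varopoulos; see
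\cite{VSC}. Weights that vanish where a density degenerates are a familiar
device in finite dimensional integration by parts; see for example Bally and
Cl\'ement \cite{BC}. The contribution here is the choice of the weights $u_j/S$
on $G^n$, which replaces all of the analysis on Wiener space by Lemma
\ref{l:neg} and Proposition \ref{p:ibp}.

\section{Calculus over $G^n$}
\label{s:calculus}

Left translations preserve $\mathcal B(G)$ and commute with $\nabla$ and $P_t$,
so \eqref{e:Ip} need only be proved at $e$. Since $\xi$ stays in the identity
component, assume from now on that $G$ is connected. The letters $c$ and $C$
denote finite constants which may change from line to line.

\subsection{Review of the heat kernel}

Two classical facts will be used. The first is that $\xi$ exists for all time
and has independent, stationary increments $\xi_s^{-1}\xi_{s+t}$; see
\cite[Chapter V]{IW} for the underlying theory. The second is H\"ormander's
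theorem \cite{Hormander}: because the $X_i$ generate $\mathfrak g$, every
distribution solution of
\begin{equation}
\label{e:heat}
\partial_sv=\tfrac12Lv
\end{equation}
on an open subset of $\mathbb R\times G$ is smooth. The operator $L$ is
symmetric with respect to $dg$, so It\^o's formula shows that the law of $\xi_s$
solves \eqref{e:heat}. Hence $(s,g)\mapsto p_s(g)$ is a smooth solution on
$(0,\infty)\times G$.

\begin{notation}
Fix a left invariant Riemannian metric on $G$. Let $|g|$ be the distance from
$e$ to $g$, and let $B_r=\{g:|g|\le r\}$.
\end{notation}

The balls are compact, $B_rB_s=B_{r+s}$, and $|g^{-1}|=|g|$. Each $g$ is a
product of at most $|g|+1$ elements of $B_1$. Therefore any continuous finite
dimensional representation $\chi$ of $G$ satisfies
\begin{equation}
\label{e:rep}
\|\chi(g)^{\pm1}\|\le Ce^{c|g|}.
\end{equation}
This applies to $\Ad$ and to the modular function.

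The next lemma is well known, and much more is true; see \cite{VSC}. The
standard arguments are included to show how little is needed.

\begin{lem}
\label{l:crude}
Fix $t>0$.
\begin{enumerate}
\item For each left invariant differential operator $D$, there are $c$ and $C$
such that $|Dp_t(g)|\le Ce^{c|g|}$ for all $g\in G$.
\item For all $c\ge0$ and $0<\theta\le1$,
$\int_Ge^{c|g|}p_t(g)^\theta\,dg<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q=(t/2,2t)\times\{|h|<1\}$. The integrable solutions of
\eqref{e:heat} on $Q$ form a closed subspace of $L^1(Q)$ which lies in
$C^\infty(Q)$. By the closed graph theorem, they satisfy
$|Dv(t,e)|\le C\|v\|_{L^1(Q)}$. Apply this to $v(s,h)=p_s(gh)$. The integral
$\int_Gp_s(gh)\,dh$ is the modular function at $g^{\pm1}$, so \eqref{e:rep}
gives the claim.

(2) First let $\theta=1$. Choose a smooth probability density $\varphi$
supported in $B_1$, and put
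\[
W(g)=\int_Ge^{c|h|}\varphi(hg)\,dh=\int_{B_1}e^{c|hg^{-1}|}\varphi(h)\,dh.
\]
Then $W(g)\ge e^{-c}e^{c|g|}$. The same formula with $L\varphi$ in place of
$\varphi$ gives $LW$, so $\frac12LW\le CW$. By It\^o's formula,
$e^{-Cs}W(\xi_s)$ is a nonnegative local supermartingale, and hence
$\mathbb E[e^{c|\xi_t|}]\le e^{c+Ct}W(e)<\infty$.

For general $\theta$, cover $B_2$ by $M$ right translates of $B_1$. For $r\ge1$,
$B_{r+1}=B_{r-1}B_2$ is then covered by $M$ right translates of $B_r$, and so
$\int_Ge^{-\beta|g|}\,dg<\infty$ for $\beta>\log M$. Let $a=(c+\beta)/\theta$.
Distinguishing whether or not $p_t(g)\ge e^{-a|g|}$ gives
\[
e^{c|g|}p_t(g)^\theta\le e^{(c+a)|g|}p_t(g)+e^{-\beta|g|},
\]
and both terms on the right are integrable.
\end{proof}

\subsection{Product map}

For the rest of this section, fix $t>0$ and $n\in\mathbb N$.

\begin{notation}
For $\omega=(g_1,\ldots,g_n)\in G^n$, let $|\omega|=\sum_j|g_j|$ and
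\[
\pi=g_1\cdots g_n,\qquad u_j=p_{t/n}(g_j),\qquad
S=\sum_{j=1}^nu_j,\qquad \rho=\prod_{j=1}^nu_j.
\]
Let $d\omega=dg_1\cdots dg_n$, and let $\nu$ be the probability measure
$\rho\,d\omega$.
\end{notation}

Under $\nu$, the $g_j$ are distributed as consecutive increments of $\xi$, so
$\pi$ has the law of $\xi_t$. Note also that $S>0$ almost surely.

\begin{defn}
Let $\mathcal M$ be the set of $A\in C^\infty(G^n)$ such that $A$ and each of
its left invariant derivatives satisfy a bound of the form $Ce^{c|\omega|}$. The
constants may depend on the derivative.
\end{defn}

Clearly $\mathcal M$ is an algebra, stable under left invariant vector fields.
It contains each $u_j$, by Lemma \ref{l:crude}(1). It also contains the matrix
entries of $\Ad_{g_j}^{\pm1}$, by \eqref{e:rep} and the identities
$\tilde Y\Ad_g=\Ad_g\ad_Y$ and $\tilde Y\Ad_g^{-1}=-\ad_Y\Ad_g^{-1}$.

\begin{lem}
\label{l:neg}
If $A\in\mathcal M$, $r\ge0$, $q\ge1$, and $rq<n$, then $AS^{-r}\in L^q(\nu)$.
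\end{lem}

\begin{proof}
Since $u_j\le S$ for each $j$, one has $S\ge\rho^{1/n}$. Thus
\[
\int|A|^qS^{-rq}\,d\nu
\le C\int e^{c|\omega|}\rho^{1-rq/n}\,d\omega
=C\left(\int_Ge^{c|g|}p_{t/n}(g)^{1-rq/n}\,dg\right)^n,
\]
which is finite by Lemma \ref{l:crude}(2).
\end{proof}

\subsection{Lifted vector fields and integration by parts}

\begin{defn}
For $Y\in\mathfrak g$ and $1\le j\le n$, let $\mathbf Y_j$ be the vector field
on $G^n$ whose flow $\phi_s$ changes only the $j$th coordinate, by
\[
g_j\longmapsto g_j\exp\big(s\Ad_{g_{j+1}\cdots g_n}Y\big).
\]
For $j=n$ the empty product is $e$.
\end{defn}

Three properties follow from the definition. First,
$\pi\circ\phi_s=\pi e^{sY}$, and so
\begin{equation}
\label{e:lift}
\mathbf Y_j(f\circ\pi)=(\tilde Yf)\circ\pi\qquad\text{for every }j.
\end{equation}
Second, $\mathbf Y_j$ is a combination of left invariant vector fields with
coefficients in $\mathcal M$, so it maps $\mathcal M$ into itself. Third, with
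the other coordinates fixed, $\phi_s$ is a right translation of $g_j$, so it
preserves $d\omega$. Integrating
$F\circ\phi_1-F=\int_0^1(\mathbf Y_jF)\circ\phi_s\,ds$ therefore gives
\begin{equation}
\label{e:div}
\int\mathbf Y_jF\,d\omega=0
\qquad\text{if }F\in C^1(G^n)\text{ and }F,\ \mathbf Y_jF\in L^1(d\omega).
\end{equation}

\begin{prop}
\label{p:ibp}
Let $Y\in\mathfrak g$ and $A\in\mathcal M$, and let $r\ge0$ be an integer with
$r+2<n$. Then there is $A'\in\mathcal M$ such that, for all $f\in\mathcal B(G)$,
\[
\int\frac{A}{S^r}\,(\tilde Yf)\circ\pi\,d\nu
=\int\frac{A'}{S^{r+2}}\,f\circ\pi\,d\nu.
\]
\end{prop}

\begin{proof}
Put
\[
H_j=\frac{u_j}{S}\cdot\frac{A\rho}{S^r},
\qquad\text{so that}\qquad \sum_{j=1}^nH_j=\frac{A\rho}{S^r}.
\]
Where $S=0$, set $H_j=0$. Locally $H_j=O(S^{n-r})$ and its first derivatives are
$O(S^{n-r-1})$, so $H_j$ is $C^1$ on $G^n$.

The field $\mathbf Y_j$ annihilates $u_i$ for $i\ne j$. Hence
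$\mathbf Y_jS=\mathbf Y_ju_j$ and
$\mathbf Y_j(u_j\rho)=2\rho\,\mathbf Y_ju_j$, and the product rule gives
\[
\mathbf Y_jH_j=\frac{A_j\,\rho}{S^{r+2}},\qquad
A_j=Su_j\,\mathbf Y_jA+\big(2S-(r+1)u_j\big)A\,\mathbf Y_ju_j\in\mathcal M.
\]
By Lemma \ref{l:neg} with $q=1$, both $H_j$ and $\mathbf Y_jH_j$ lie in
$L^1(d\omega)$. Since $f$ and $\tilde Yf$ are bounded, \eqref{e:div} applies to
$F=H_j\cdot(f\circ\pi)$. Together with \eqref{e:lift}, it yields
\[
\int H_j\,(\tilde Yf)\circ\pi\,d\omega
=-\int\frac{A_j}{S^{r+2}}\,f\circ\pi\,d\nu.
\]
Sum over $j$, and take $A'=-\sum_jA_j$.
\end{proof}

\section{Gradient inequalities}
\label{s:ineq}

\subsection{General Lie groups}

The first half of Theorem \ref{t:main} is the following.

\begin{prop}
\label{p:general}
If $1<p<\infty$ and $t>0$, then $K_p(t)<\infty$.
\end{prop}

\begin{proof}
Choose a basis $\{Z_l\}$ of $\mathfrak g$ consisting of iterated brackets of the
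$X_i$, of length at most $m$. Let $q=p/(p-1)$, and use the notation of Section
\ref{s:calculus} with
\[
n>2mq.
\]
Fix $X\in\mathfrak g$, and write $\Ad_g^{-1}X=\sum_la_l(g)Z_l$. Then
$a_l\circ\pi\in\mathcal M$, because
$\Ad_\pi^{-1}=\Ad_{g_n}^{-1}\cdots\Ad_{g_1}^{-1}$. For $f\in\mathcal B(G)$, the
identity $e^{sX}\pi=\pi\exp(s\Ad_\pi^{-1}X)$ gives
\[
\tilde XP_tf(e)=\frac{d}{ds}\bigg|_{s=0}\int f(e^{sX}\pi)\,d\nu
=\sum_l\int(a_l\circ\pi)\,(\tilde Z_lf)\circ\pi\,d\nu.
\]
The difference quotients here are dominated by $C\sum_l|a_l\circ\pi|$, which is
integrable by Lemma \ref{l:neg}.

Expanding the brackets $\tilde Z_l$ shows that $\tilde XP_tf(e)$ is a finite sum
of terms
\[
T=\int A\,(\tilde X_{i_0}\tilde X_{i_1}\cdots\tilde X_{i_\ell}f)\circ\pi\,d\nu,
\qquad 0\le\ell<m,
\]
with $A\in\mathcal M$ independent of $f$. Since $2\ell<n$, Proposition
\ref{p:ibp} may be applied $\ell$ times, with $r=0,2,\ldots,2\ell-2$. This
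removes the first $\ell$ derivatives and leaves
\[
T=\int\frac{A'}{S^{2\ell}}\,(\tilde X_{i_\ell}f)\circ\pi\,d\nu,
\]
with $A'\in\mathcal M$ again independent of $f$. By H\"older's inequality,
\[
|T|\le\big\|A'S^{-2\ell}\big\|_{L^q(\nu)}\big(P_t|\nabla f|^p(e)\big)^{1/p}.
\]
The norm is finite by Lemma \ref{l:neg}, because $2\ell q<n$. Summing over the
terms $T$ and over $X=X_1,\ldots,X_k$ proves \eqref{e:Ip} at $e$.
\end{proof}

\begin{remark}
The number $n$ of factors tends to infinity as $p\downarrow1$, so this argument
does not reach the endpoint treated in \cite{BY}.
\end{remark}

\subsection{Nilpotent groups and the Poincar\'e inequality}

Suppose now that $\mathfrak g$ is nilpotent. Let $\mathfrak n$ be the free
nilpotent Lie algebra of the same step on generators $E_1,\ldots,E_k$, and let
$N$ be the corresponding simply connected group. A superscript $N$ marks the
objects attached to $N$ and these generators. The constant $K_p:=K_p^N(1)$ is
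finite by Proposition \ref{p:general}, and it depends only on $p$, $k$, and the
step. The next proposition therefore completes the proof of Theorem
\ref{t:main}.

\begin{prop}
For every $t>0$, $K_p(t)\le K_p^N(1)$.
\end{prop}

\begin{proof}
Since $\mathfrak n$ is free and $N$ is simply connected, there is a homomorphism
$\psi:N\to G$ whose differential sends $E_i$ to $\sqrt t\,X_i$. Left invariant
derivatives of $f\circ\psi$ are left invariant derivatives of $f$ composed with
$\psi$. In particular, $f\in\mathcal B(G)$ implies $f\circ\psi\in\mathcal B(N)$,
and
\[
\nabla^N(f\circ\psi)=\sqrt t\,(\nabla f)\circ\psi.
\]
The process $\psi(\xi^N_s)$ solves \eqref{e:SDE} with $\sqrt t\,b_s$ in place of
$b_s$. By Brownian scaling, $\psi(\xi_1^N)$ has the law of $\xi_t$, and so
$P_1^N(F\circ\psi)=(P_tF)\circ\psi$ for bounded measurable $F$. Therefore
\begin{align*}
t^{p/2}|\nabla P_tf|^p(e)
&=|\nabla^NP_1^N(f\circ\psi)|^p(e)\\
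&\le K_p^N(1)\,P_1^N|\nabla^N(f\circ\psi)|^p(e)
=K_p^N(1)\,t^{p/2}P_t|\nabla f|^p(e).\qedhere
\end{align*}
\end{proof}

The Poincar\'e inequality follows by the usual interpolation, as in
\cite{DM,Melcher}.

\begin{proof}[Proof of Corollary \ref{c:poincare}]
The process $(P_{t-s}f)(\xi_s)$, $0\le s\le t$, is a bounded martingale from
$P_tf(e)$ to $f(\xi_t)$. By It\^o's formula, its quadratic variation is
$\int_0^t|\nabla P_{t-s}f|^2(\xi_s)\,ds$. Theorem \ref{t:main} then gives
\[
P_tf^2(e)-(P_tf)^2(e)=\int_0^tP_s|\nabla P_{t-s}f|^2(e)\,ds
\le K_2\,t\,P_t|\nabla f|^2(e).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBC}
D.~Bakry, F.~Baudoin, M.~Bonnefont, and D.~Chafa\"\i, \emph{On gradient bounds
for the heat kernel on the Heisenberg group}, J. Funct. Anal. \textbf{255}
(2008), 1905--1938.

\bibitem{BE}
D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de
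probabilit\'es XIX, Lecture Notes in Math., vol.~1123, Springer, Berlin, 1985,
pp.~177--206.

\bibitem{BC}
V.~Bally and E.~Cl\'ement, \emph{Integration by parts formula and applications
to equations with jumps}, Probab. Theory Related Fields \textbf{151} (2011),
613--657.

\bibitem{BY}
F.~Baudoin and G.~Yang, \emph{Li--Yau inequalities on Dirichlet spaces},
preprint, arXiv:2612.09973, 2026.

\bibitem{Bobkov}
S.~G. Bobkov, \emph{Moments of the scores}, IEEE Trans. Inform. Theory
\textbf{65} (2019), no.~9, 5294--5301.

\bibitem{BCG}
S.~G. Bobkov, G.~P. Chistyakov, and F.~G\"otze, \emph{Fisher information and the
central limit theorem}, Probab. Theory Related Fields \textbf{159} (2014),
1--59.

\bibitem{DM}
B.~K. Driver and T.~Melcher, \emph{Hypoelliptic heat kernel inequalities on the
Heisenberg group}, J. Funct. Anal. \textbf{221} (2005), 340--365.

\bibitem{Eldredge}
N.~Eldredge, \emph{Gradient estimates for the subelliptic heat kernel on H-type
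groups}, J. Funct. Anal. \textbf{258} (2010), 504--533.

\bibitem{Hormander}
L.~H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta
Math. \textbf{119} (1967), 147--171.

\bibitem{IW}
N.~Ikeda and S.~Watanabe, \emph{Stochastic differential equations and diffusion
processes}, second ed., North-Holland, Amsterdam, 1989.

\bibitem{KS}
S.~Kusuoka and D.~Stroock, \emph{Applications of the Malliavin calculus. III},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 391--442.

\bibitem{Li}
H.-Q. Li, \emph{Estimation optimale du gradient du semi-groupe de la chaleur sur
le groupe de Heisenberg}, J. Funct. Anal. \textbf{236} (2006), 369--394.

\bibitem{Melcher}
T.~Melcher, \emph{Hypoelliptic heat kernel inequalities on Lie groups},
Stochastic Process. Appl. \textbf{118} (2008), 368--388; arXiv:math/0508420.

\bibitem{VSC}
N.~Th. Varopoulos, L.~Saloff-Coste, and T.~Coulhon, \emph{Analysis and geometry
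on groups}, Cambridge Tracts in Mathematics, vol.~100, Cambridge University
Press, Cambridge, 1992.

\end{thebibliography}

\end{document}
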